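\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Av}{Av}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{\mathbf s}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em,itemsep=3pt}
\allowdisplaybreaks[2]
\title[Rates and general laws for planar empirical measures]{Rates and General Laws for the Linear Transport Cost\\ of Empirical Measures in Two Dimensions}
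\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mu_n$ be the empirical measure of the first $n$ points of an independent sequence with law $\mu$ in the plane. For the uniform law on the square we prove that $\sqrt{n/\log n}\,W_1(\mu_n,\mu)$ is within $O(\log\log n/\log n)$ of its limit, in $L^2$ and almost surely. The same holds on every rectangle, and on long rectangles the almost-sure rate cannot be improved. For an arbitrary law, under a tail condition that cannot be weakened, the normalized Wasserstein and bounded-Lipschitz distances converge in expectation and almost surely to $c\int\sqrt f$, where $f$ is the density of the absolutely continuous part. The limit theorem holds for every norm and the rate for every smooth norm. The constant is $\phi(0)/(2\sqrt\pi)$, where $\phi$ solves $\det D^2\phi=\phi^{-2}$ in the dual unit ball.
\end{abstract}
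\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The problem and its source}
Let $X_1,X_2,\ldots$ be independent points with law $\mu$ on $\R^2$, and put $\mu_n=n^{-1}\sum_{i\le n}\delta_{X_i}$. When $\mu$ is uniform on $Q=[0,1]^2$, the transport distance $W_1(\mu_n,\mu)$ has order $\sqrt{\log n/n}$ by the theorem of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}, and it equals the bounded-Lipschitz distance. Yukich~\cite{Y89} asked whether the normalized distance has an almost-sure limit. Building on the work of Armegioiu, Goldman, Grotto and Trevisan~\cite{AGGT} for the torus, Huang, Wang, Wu and Meng~\cite{HWWM} proved that
\begin{equation}\label{eq:source}
\sqrt{\frac n{\log n}}\,W_1(\mu_n,\mu)\longrightarrow\frac{\kappa_1}{2\sqrt\pi}
\end{equation}
in expectation and almost surely, where $\kappa_1$ is the variational constant of~\cite{AGGT}.

Their proof reaches the linear cost along a diagonal sequence of exponents, so it gives no speed of convergence. It also treats one law and one norm. We address these three points.

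\subsection{Main results}
Fix a norm $\sigma$ on $\R^2$ and let $K$ be the open unit ball of the dual norm. A function $w$ is \emph{admissible} if $w(x)-w(y)\le\sigma(x-y)$ for all $x,y$. The distance $W_1(\mu_n,\mu)$ is the supremum of $\int w\,d(\mu_n-\mu)$ over admissible $w$. The distance $d_{BL}(\mu_n,\mu)$ is the supremum over admissible $w$ with $|w|\le1$.

We call $\sigma$ \emph{smooth} if $\partial K$ is $C^\infty$ with positive curvature. In that case the problem
\begin{equation}\label{eq:MA}
\det D^2\phi=\phi^{-2}\ \text{ in }K,\qquad \phi=0\ \text{ on }\partial K
\end{equation}
has a unique concave solution $\phi\in C^\infty(K)\cap C(\overline K)$, positive in $K$~\cite{CY,LM}. Put
\[
c_\sigma=\frac{\phi(0)}{2\sqrt\pi}.
\]
By comparison and scaling, $c_\sigma$ is monotone and $1$-homogeneous in $\sigma$. It therefore extends continuously to all norms.

\begin{theorem}\label{thm:rate}
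Let $\sigma$ be smooth and let $\mu$ be uniform on $Q$. There is $C=C(\sigma)$ such that
\begin{gather}
\Bigl\|\sqrt{\frac n{\log n}}\,W_1(\mu_n,\mu)-c_\sigma\Bigr\|_{L^2}\le C\,\frac{\log\log n}{\log n}\qquad(n\ge3),\label{eq:L2}\\
\limsup_{n\to\infty}\frac{\log n}{\log\log n}\Bigl|\sqrt{\frac n{\log n}}\,W_1(\mu_n,\mu)-c_\sigma\Bigr|\le C\qquad\text{almost surely}.\label{eq:as}
\end{gather}
If $\sigma(x)^2=M^2x_1^2+M^{-2}x_2^2$ with $M$ a large power of $2$, the upper limit in \eqref{eq:as} is almost surely positive.
\end{theorem}

A linear change of variables gives the theorem on every parallelogram. The last example is the Euclidean distance on an $M\times M^{-1}$ rectangle. For the Euclidean norm, comparison with \eqref{eq:source} shows that $\phi(0)=\kappa_1$.

\begin{theorem}\label{thm:laws}
Let $\sigma$ be any norm and $\mu$ any Borel probability measure on $\R^2$. Let $f$ be the density of its absolutely continuous part, and put $I=c_\sigma\int\sqrt f\,dx\in[0,\infty]$.
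\begin{enumerate}
\item The lower limit of $\sqrt{n/\log n}\,d_{BL}(\mu_n,\mu)$ is at least $I$, in expectation and almost surely.
\item If $\sum_{j\in\mathbb Z^2}\mu(j+[0,1)^2)^{1/2}<\infty$, then $\sqrt{n/\log n}\,d_{BL}(\mu_n,\mu)\to I$ in expectation and almost surely.
\item If $\sum_{j\ge0}2^j\mu(2^j\le|x|<2^{j+1})^{1/2}<\infty$, then $\sqrt{n/\log n}\,W_1(\mu_n,\mu)\to I$ in expectation and almost surely.
\item If the series in \textup{(b)} or \textup{(c)} diverges, there is a purely atomic law, with the same masses on those squares or annuli, whose corresponding normalized expected distance is unbounded.
\end{enumerate}
\end{theorem}

Both series converge when $\mu$ has a finite moment of some order greater than two.

\subsection{Main contributions}
Theorem~\ref{thm:rate} says that $nW_1^2=c_\sigma^2\log n+O(\log\log n)$, whereas \eqref{eq:source} has error $o(\log n)$. It also gives $\operatorname{Var}W_1\le C(\log\log n)^2/(n\log n)$, below the bound $C/n$ that follows from bounded differences. Theorem~\ref{thm:laws} answers Yukich's question with no regularity assumption on the law. Neither proof uses \eqref{eq:source} or the limit theorems of~\cite{AGGT}.

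We prove optimality of the rate only in the almost-sure sense, and only for long rectangles. The exact second-order term of the mean remains open.

\subsection{Relation to prior results}
For the quadratic cost, the leading constant was found in~\cite{AST} and extended to domains and densities in~\cite{AGT}. A relative error $\log\log n/\log n$ was obtained in~\cite{GHO}, and the next term in~\cite{Xu}. In that case the effective equation is linear. First-order asymptotics are known for all finite exponents on the torus~\cite{AGGT} and for the min-max cost~\cite{COPW}. We know of no earlier rate for the linear cost.

For general planar laws, the upper bound of order $\sqrt{\log n/n}$ is due to Talagrand~\cite{T92} and Yukich~\cite{Y92}; see also~\cite{BL}. Our passage from uniform to general laws follows the method developed in higher dimensions by Barthe and Bordenave~\cite{BB} and by Dereich, Scheutzow and Schottstedt~\cite{DSS}. It yields a limit when the Dirichlet and Neumann constants agree; see~\cite{HW} for the status of that question in dimension at least three. For the planar Euclidean Gaussian model, their agreement to first order is a step in~\cite{HWWM}. The two tail conditions are the planar forms of those in the one-dimensional central limit theorems of~\cite{GZ,dBGM}.

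Several ideas in the proof are borrowed. Revealing frequencies in logarithmic time, and the resulting flow $\partial_tv=\frac12\sqrt{\det D^2v}$, come from~\cite{AGGT}; equation \eqref{eq:MA} describes the Legendre transform of a self-similar solution. Approximate correctors defined by an It\^o equation in the scale come from Morfe, Otto and Wagner~\cite{MOW}. Paired Dirichlet and Neumann cell problems are standard in quantitative homogenization~\cite{AKM}. Lemma~\ref{lem:trunc} is a quantitative scalar form of M\"uller's truncation theorem~\cite{Muller}, which is used in~\cite{AGGT,HWWM}.

\subsection{Proof strategy and organization}
Consider $m$ uniform points in a triangle of area one, and put $a^2=\log m/(4\pi)$. We show that a test function with boundary slope $p$ can gain about $a\phi(p)$ from the fluctuations of the sample. One step of the proof passes from $m$ points to cells with $m^{3/4}$ points and loses only $O(\phi(p)/a)$. The slope evolves as a diffusion for which $\phi(p)/a$ is a martingale. Hence each of the $O(\log\log m)$ steps costs the same amount on average.

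The problem degenerates as $p$ approaches $\partial K$. We handle this by adapting the shape of the cells to $p$ at each step. Slopes extremely close to $\partial K$ are treated by a cruder bound, which is affordable because $\phi^{5/6}$ is a Lyapunov function.

Section~\ref{sec:conv} fixes conventions. Section~\ref{sec:profile} studies $\phi$ and defines the cell problems. Section~\ref{sec:gauss} contains the Gaussian construction, and Section~\ref{sec:iter} iterates it. Sections~\ref{sec:square} and~\ref{sec:laws} prove the two theorems. Section~\ref{sec:details} proves two linear lemmas.

\subsection{AI use statement}
This paper was prepared by an AI system. Its proofs have not been checked by a proof assistant.

\section{Problem setting and conventions}\label{sec:conv}
The norm $\sigma$ is smooth until Section~\ref{sec:laws}. Constants $c,C$ depend only on $\sigma$ and may change from line to line; $C_q$ may also depend on $q$. We write $|x|$ for the Euclidean norm and $\|X\|_q$ for the $L^q$ norm of a random variable. Moment bounds are asserted for every finite $q$. Put
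\[
a=a_m=\sqrt{\frac{\log m}{4\pi}}.
\]
A quantity is $O(a^{-\infty})$ if it is $O(a^{-j})$ for every $j$.

On a convex set, $w$ is admissible exactly when $\nabla w\in\overline K$ almost everywhere. The uniform law on a set $A$ is $\nu_A$. For $m$ independent uniform points in a domain $\Delta$ we put $Z_m=m^{-1/2}\sum_{i\le m}(\delta_{X_i}-\nu_\Delta)$.

For a signed measure of mass zero, $\|\cdot\|_*$ is the norm dual to the Euclidean Lipschitz seminorm. We use the following bound from~\cite{T92}; see also~\cite[Theorem~3]{BL}. If the $X_i$ are independent with a common law $\nu$ carried by $A\subset\R^2$, then
\begin{equation}\label{eq:AKT}
\E\Bigl\|\sum_{i\le j}(\delta_{X_i}-\nu)\Bigr\|_*\le C\diam(A)\sqrt{j\log(2+j)}.
\end{equation}

\section{The Monge--Amp\`ere profile and the cell problems}\label{sec:profile}
The Hessian of $\phi$ is very anisotropic near $\partial K$. After an affine change of variables, however, $\phi$ satisfies the same estimates near every point.

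\subsection{Estimates for the profile}
For $p\in K$ put
\[
g(p)=-\frac{D^2\phi(p)}{\phi(p)},\qquad U_p=\frac{g(p)^{-1/2}}{\phi(p)},\qquad |x|_p=|U_px|,\qquad
\phi_p(y)=\frac{\phi(p+g(p)^{-1/2}y)}{\phi(p)}.
\]
By \eqref{eq:MA}, $\det U_p=1$ and $\det D^2\phi_p=\phi_p^{-2}$.

\begin{lemma}\label{lem:profile}
\leavevmode
\begin{enumerate}
\item We have $1+|D\phi|\asymp\phi^{-1/3}$ and $cI\le g\le C\phi^{-8/3}I$.
\item There is $r_0>0$ such that all $\phi_p$ are defined on $B_{r_0}$, are uniformly bounded in each $C^j(B_{r_0})$, and satisfy $\frac12\le\phi_p\le2$ and $\frac12I\le-D^2\phi_p\le2I$ there.
\item The function $\Gamma(p)=|D\phi(p)|_p^2$ tends to $3$ as $p\to\partial K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f_1,f_2$ are positive, have negative definite Hessians, and satisfy $\det D^2f_1\le f_1^{-2}$ and $\det D^2f_2\ge f_2^{-2}$. Then $f_1-f_2$ has no positive interior maximum, since at an interior maximum $\det D^2f_1\ge\det D^2f_2$.

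Near $\partial K$ let $d$ be the distance to the boundary and $\varkappa$ the curvature at the nearest boundary point. Put $\beta=(64/(9\varkappa))^{1/4}$ and $\phi^0=\beta d^{3/4}$. The normal, tangential and mixed entries of $-D^2\phi^0$ are
\[
\tfrac3{16}\beta d^{-5/4},\qquad \tfrac34\beta\varkappa d^{-1/4}(1+O(d)),\qquad O(d^{-1/4}).
\]
Hence $(\phi^0)^2\det D^2\phi^0=1+O(d)$. The function $d$ is concave. Given $\varepsilon>0$, comparison in a thin collar therefore gives
\[
\phi\le(1+\varepsilon)\phi^0+Ad,\qquad(1-\varepsilon)\phi^0\le\phi+Ad,
\]
where $A$ is chosen so that these hold on the inner edge of the collar. Thus $\phi/\phi^0\to1$ uniformly at $\partial K$.

Let $b\in\partial K$ have inner normal $e_1$ and tangent $e_2$. The concave functions
\[
y\mapsto d^{-3/4}\phi\bigl(b+dy_1e_1+\sqrt d\,y_2e_2\bigr)
\]
solve the equation in \eqref{eq:MA}. As $d\to0$ they converge locally uniformly, and uniformly in $b$, to $\beta(y_1-\varkappa y_2^2/2)^{3/4}$. This limit is strictly concave, so small sections at $(1,0)$ stay in a fixed compact set. On that set the right-hand sides are uniformly positive and Lipschitz. Caffarelli's interior $C^{2,\alpha}$ estimate~\cite{Caf} and Schauder estimates give convergence in every $C^j$ near $(1,0)$. The three assertions follow near $\partial K$; the limit in (c) is $(3/4)^2/(3/16)$. Away from $\partial K$, use compactness.
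\end{proof}

Let $\rho$ be the distance of the Riemannian metric $g$. By (b), it is complete, and the functions $\log\phi$ and $\log(e\cdot ge)$, $e\ne0$, are $C$-Lipschitz for $\rho$.

For $A>0$ define
\[
v_A(h)=\max_{p\in\overline K}\bigl(p\cdot h+A\phi(p)\bigr)\ge\sigma(h).
\]
The maximizer $p=P_A(h)$ lies in $K$ and is determined by $h=-AD\phi(p)$. By (b) and the inverse function theorem, if $|e|_p\le cA$, then
\begin{equation}\label{eq:taylor}
v_A(h+e)\le v_A(h)+p\cdot e+C\phi(p)\frac{|e|_p^2}A,\qquad \rho\bigl(p,P_A(h+e)\bigr)\le C\frac{|e|_p}A.
\end{equation}
For larger $e$ we have $\sigma(h+e)\le v_A(h)+C|e|$. Hence, for every $e$,
\begin{equation}\label{eq:star}
\sigma(h+e)\le p\cdot(h+e)+CA\phi(p)+C|e|\mathbf 1_{\{|e|_p>cA\}}.
\end{equation}

\subsection{Two linear tools}
The next two lemmas are proved in Section~\ref{sec:details}. Write $G(x)=-x/(2\pi|x|^2)$ and $\delta(x)=\dist(x,\R^2\setminus\Delta)$.

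\begin{lemma}\label{lem:kernel}
There is an absolute constant $N\ge3$ with the following property. For each triangle $\Delta$ of area one and diameter $\lambda$, there is a kernel $G_\Delta$ such that, for Lipschitz $w$ and $x,y\in\Delta$,
\[
w(y)-\int_\Delta w=\int_\Delta G_\Delta(x,y)\cdot\nabla w(x)\,dx,\qquad
|G_\Delta(x,y)-G(x-y)|\le\frac{C\lambda^{N-2}}{|x-y|+\delta(x)}.
\]
It is continuous in $x\neq y$ off the three segments joining the centroid to the vertices.
\end{lemma}

A \emph{grid of size $\ell$} is a square grid whose squares are cut by parallel diagonals into triangles of area $\ell^2$. These triangles have diameter $2\ell$. Those contained in $\Delta$ are called \emph{cells}, and their union is $\Delta'$. The centroid of a triangle $T$ is $x_T$.

\begin{lemma}\label{lem:coupling}
Let $\Delta$ be a convex polygon of area one and diameter $\lambda$. Let $m^{3/4}\le m'\le m$ be integers, and take a grid of size $\ell=\sqrt{m'/m}$ with $|\Delta'|\ge1/2$. One can couple $Z_m$, a white noise $\xi$ on $\R^2$, and versions $Z^T$ of $Z_{m'}$ on the cells $T$, so that $\xi$ and the $Z^T$ are independent and
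\[
\E\Bigl\|Z_m-\zeta-\ell\sum_TZ^T\Bigr\|_*\le C\lambda\Bigl(m^{-1/10}+\sqrt{|\Delta\setminus\Delta'|\log m}\Bigr),\qquad
\zeta=\sum_T\xi(T)(\nu_T-\nu_{\Delta'}).
\]
\end{lemma}

We identify $\zeta$ with its density. Its covariance operator is at most the identity, and $\|\zeta(y)\|_2\le1/\ell$.

\subsection{The cell problems}
A \emph{state} is a triple $\st=(\Delta,p,z)$, where $\Delta$ is a triangle of area one, $p\in K$ and $z\in\R$. At level $m$, put $h=-aD\phi(p)$ and
\[
\cL(w)=\langle Z_m,w\rangle+\int_\Delta\bigl(h+z(x-x_\Delta)\bigr)\cdot\nabla w\,dx.
\]
The affine field represents the flux created at larger scales. Define
\begin{align*}
\cN_m(\st)&=\E\sup\{\cL(w):\nabla w\in\overline K\},& \cE_m^+(\st)&=\cN_m(\st)-v_a(h),\\
\cD_m(\st)&=\E\sup\{\cL(w):w|_{\partial\Delta}=0,\ p+\nabla w\in\overline K\},& \cE_m^-(\st)&=a\phi(p)-\cD_m(\st).
\end{align*}
The \emph{size} of the state is $\Lambda=\diam(U_p\Delta)+|z|\ge1$. The state is \emph{regular} at level $m$ if
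\[
\Lambda^{2N}\le a\qquad\text{and}\qquad\phi(p)\ge a^{-72}.
\]
Sections~\ref{sec:gauss} and~\ref{sec:iter} prove the following estimate.

\begin{proposition}\label{prop:cell}
Every regular state satisfies $\cE_m^\pm(\st)\le C(\log\log m+\Lambda^{2N})/a_m$.
\end{proposition}

We shall often \emph{normalize at} a point $p_0\in K$. This means that we replace $\phi$ by $\phi_{p_0}$ and $K$ by the domain of $\phi_{p_0}$, multiply positions and fluxes by $U_{p_0}$, and write
\[
w(x)=p_0\cdot x+\phi(p_0)\widetilde w(U_{p_0}x).
\]
For the competitors in $\cD_m$ the linear term is omitted. Areas, $z$ and $\Lambda$ are unchanged. The linear term pairs with $Z_m$ to give mean zero, so $\cE_m^\pm$ is divided by $\phi(p_0)$ for every state, as is $\phi$. The new $K$ need not be symmetric, and $\sigma$ then denotes its support function. Regularity always refers to the original $\phi$.

In normalized coordinates, $\omega(p)$ denotes a weight $Ce^{C\rho(0,p)}$, with $C$ increasing from line to line. By Lemma~\ref{lem:profile}(b), it bounds $|p|$, $\dist(p,\partial K)^{-1}$, $\phi^{\pm1}$, $|g^{\pm1}|$ and any fixed derivative of $\phi$.

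\section{A Gaussian potential and flux over one range of scales}\label{sec:gauss}
Fix a large $m$ and a regular state $(\Delta,p,z)$, and normalize at $p$. Then $\phi(0)=1$, $\lambda=\diam\Delta\le\Lambda$, and $B_{r_0}\subset K\subset B_{a^C}$. Put
\[
m'=\lceil m^{3/4}\rceil,\qquad\ell=\sqrt{m'/m},\qquad a'=a_{m'},\qquad\tau=a^2-a'^2=\frac{\log(1/\ell)}{2\pi}\le\frac{a^2}4.
\]
Take a grid of size $\ell$ with no edge along a side of $\Delta$ or along a segment in Lemma~\ref{lem:kernel}, and use the coupling of Lemma~\ref{lem:coupling}. Note that $|\Delta\setminus\Delta'|\le C\lambda\ell=O(a^{-\infty})$.

For variables indexed by cells write $\bE[X_T]=\ell^2\sum_T\E X_T$. This is integration against a measure of mass $|\Delta'|$.

\begin{proposition}\label{prop:gauss}
There exist the following $\xi$-measurable objects: a continuous function $u$, affine on cells and zero off $\Delta'$; a field $H$ equal to $H_T+z_T(x-x_T)/\ell$ on each cell $T$; and points $p_T\in K$. With
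\[
h_T=-a'D\phi(p_T),\qquad\varepsilon_T=\nabla u|_T-p_T,\qquad e_T=H_T-h_T,
\]
they have these properties.
\begin{enumerate}
\item $\displaystyle\E\sup_{w\text{ admissible}}\Bigl|\cL(w)-\sum_T\Bigl(\ell\langle Z^T,w\rangle+\int_TH\cdot\nabla w\Bigr)\Bigr|=O(a^{-\infty})$.
\item $\bE[\omega(p_T)^q+|z_T|^q]\le C_q$ and $\bE[|a\varepsilon_T|^q+|e_T|^q]\le C_q\Lambda^{Nq}$.
\item $\E\phi(p_T)=a'/a$ and $\E[h_T\cdot p_T]=\tau/a$.
\item $|\bE[h_T\cdot\varepsilon_T]|+|\bE[p_T\cdot e_T]|+|\bE[H_T\cdot\nabla u]-\tau/a|\le C\Lambda^{2N}/a$.
\item In the original coordinates, with $\gamma=5/6$, we have $\E\phi(p_T)^\gamma/a'\le(\phi(p)^\gamma+C\phi(p))/a$.
\end{enumerate}
\end{proposition}

The proof occupies this section.

\subsection{The slope diffusion}
Write $\xi(x)=\int e^{ik\cdot x}\widehat\xi(dk)$, where $\widehat\xi$ has control measure $dk/(2\pi)^2$. For $0\le s\le\tau$ put $R_s=e^{2\pi s}$, so that $R_\tau=1/\ell$. At time $s$ we reveal the frequencies $|k|\le R_s$.

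Let $b_s(k)$ be a predictable symbol on $|k|=R_s$ with $b_s(-k)=\overline{b_s(k)}$. We write $\int b_s\,d\xi_s(x)$ for the It\^o integral of $b_s(k)e^{ik\cdot x}$ against $\widehat\xi$. It is a real continuous local martingale. If $\Av$ denotes the average over $|k|=R_s$, then
\begin{equation}\label{eq:bracket}
d\Bigl\langle\int b\,d\xi(x),\int b'\,d\xi(y)\Bigr\rangle_s=R_s^2\Av\bigl[b_s\overline{b_s'}\,e^{ik\cdot(x-y)}\bigr]\,ds.
\end{equation}
In particular, an even and an odd symbol at the same point have zero bracket.

Put
\[
t_s=a^2-s,\qquad A_s(p)=-\sqrt{t_s}\,D^2\phi(p),\qquad b_s(p,k)=\frac1{k\cdot A_s(p)k}.
\]
For each $x$ solve the equation with locally Lipschitz coefficients
\begin{equation}\label{eq:SDE}
dp_s(x)=ik\,b_s(p_s(x),k)\,d\xi_s(x),\qquad p_0(x)=0.
\end{equation}
Set $h_s(x)=-\sqrt{t_s}\,D\phi(p_s(x))$ and $p_T=p_\tau(x_T)$. Thus $h_0=h$ and $h_T=h_\tau(x_T)$.

The average of $1/(e\cdot Ae)$ over the unit circle is $(\det A)^{-1/2}$. Differentiating in $A$, the average of $e\otimes e/(e\cdot Ae)^2$ is $\frac12(\det A)^{-1/2}A^{-1}$. With \eqref{eq:MA} this gives
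\begin{equation}\label{eq:cov}
R_s^2\Av b_s=\frac{\phi(p_s)}{\sqrt{t_s}},\qquad d\langle p\rangle_s=\frac{g(p_s)^{-1}}{2t_s}\,ds.
\end{equation}

\begin{lemma}\label{lem:diff}
The solution of \eqref{eq:SDE} stays in $K$, and $\|\sup_s\omega(p_s(x))\|_q\le C_q$. If $|x-y|\le2\ell$, then
\begin{equation}\label{eq:two}
\bigl\|1\wedge\rho(p_s(x),p_s(y))\bigr\|_q\le C_q\ell R_s/a.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cov} and Lemma~\ref{lem:profile}(b), the conditional probability of moving a fixed small $\rho$-distance within time $\eta a^2$ is at most $C\eta$, from any starting point. So the duration $D$ of each successive such move satisfies $\E[e^{-\theta D/a^2}\mid\text{past}]\le C/\theta$ for $\theta\ge1$, with $D=\infty$ for an unfinished move. The probability of $j$ moves before time $\tau$ is therefore at most $e^\theta(C/\theta)^j$. Since $\theta$ is arbitrary and $\rho$ is complete, the first assertion follows.

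Let $V_s$ be the squared length of $p_s(x)-p_s(y)$ for $g(p_s(x))$, stopped when it reaches $r_0^2/4$. Before that time, the symbol driving this difference at $x$ is
\[
ik\bigl[b_s(p_s(x),k)-b_s(p_s(y),k)e^{ik\cdot(y-x)}\bigr].
\]
This is the symbol in \eqref{eq:SDE} times a scalar of modulus at most $C(\sqrt{V_s}+\ell R_s)$. Apply It\^o's formula, and use Lemma~\ref{lem:profile}(b) for the first two derivatives of $g$. The drift of $V$ is at most $Ca^{-2}(V+\ell^2R_s^2)$, and its bracket has density at most $Ca^{-2}V(V+\ell^2R_s^2)$. Hence, for $q\ge2$,
\[
\frac d{ds}\E V_s^q\le C_qa^{-2}\bigl(\E V_s^q+\ell^2R_s^2(\E V_s^q)^{1-1/q}\bigr).
\]
Since $\tau\le a^2$ and $\int_0^sR_r^2\,dr\le R_s^2$, Gronwall's lemma gives $\|V_s\|_q\le C_q\ell^2R_s^2/a^2$. Finally $1\wedge\rho\le C\sqrt{V_s}$, both before and after stopping.
\end{proof}

The generator of $p_s$ is $\mathcal A=(4t_s)^{-1}\operatorname{tr}(g^{-1}D^2)$. The definition of $g$, and differentiation of $\log\det D^2\phi=-2\log\phi$, give
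\[
\mathcal A\phi=-\frac\phi{2t_s},\qquad\mathcal AD\phi=\frac{D\phi}{2t_s}.
\]
So $\phi(p_s)/\sqrt{t_s}$ and $h_s$ are martingales, with integrability supplied by Lemma~\ref{lem:diff}, and
\[
dh_s=iA_sk\,b_s\,d\xi_s.
\]
It follows that $\E\phi(p_s)=\sqrt{t_s}/a$. By \eqref{eq:bracket} and \eqref{eq:cov},
\[
\E[h_\tau\cdot p_\tau]=\int_0^\tau\E[R_s^2\Av b_s]\,ds=\frac\tau a.
\]
This proves (c).

In the original coordinates the drift of $\phi(p_s)^\gamma/\sqrt{t_s}$ is
\[
\tfrac14(1-\gamma)(2-\gamma\Gamma)\,\phi^\gamma t_s^{-3/2}.
\]
By Lemma~\ref{lem:profile}(c) it is negative near $\partial K$, so everywhere it is at most $C\phi\,t_s^{-3/2}$. Integration in $s$ proves (e).

\subsection{The potential and the stream function}
Decompose
\[
A_sk\,b_s=\frac k{|k|^2}+k^\perp b_s^\perp,\qquad b_s^\perp(p,k)=\frac{k^\perp\cdot A_s(p)k}{|k|^2\;k\cdot A_s(p)k}.
\]
Then
\begin{equation}\label{eq:hsplit}
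h_\tau(x)=h+J(x)+\int_0^\tau ik^\perp b_s^\perp\,d\xi_s(x),\qquad J(x)=\int_0^\tau\frac{ik}{|k|^2}\,d\xi_s(x).
\end{equation}
Both $b_s$ and $b_s^\perp$ are even in $k$. The functions $ab_s$ and $b^\perp_s$, and their derivatives in $p$, are bounded by $\omega(p)R_s^{-2}$.

Let $\chi_s(x)=1\wedge(R_s\delta(x)-4)_+$. At each grid vertex $y$ put
\[
u(y)=\int_0^\tau\chi_s(y)b_s(p_s(y),k)\,d\xi_s(y),\qquad
\psi(y)=\int_0^\tau\chi_s(y)b_s^\perp(p_s(y),k)\,d\xi_s(y),
\]
and interpolate affinely. The vertex values vanish when $\delta(y)\le4\ell$, so $u$ and $\psi$ vanish off the interior of $\Delta'$. Also $\E u=0$.

Fix a cell $T$ and write $x=x_T$. Put
\[
L_T=\log\Bigl(2+\frac1{\ell+\delta(x)}\Bigr),\qquad\eta_s=\ell R_s+\mathbf 1_{\{R_s\delta(x)\le7\}}.
\]
Then $\eta_s\le2$, $\int_0^\tau\eta_s\,ds\le CL_T$ and $\ell^2\sum_TL_T^q\le C_q\lambda$. For vertices $y,y'$ of $T$,
\[
u(y)-u(y')=(y-y')\cdot p_T+r+r(y)-r(y'),
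\]
where
\begin{align*}
r&=\int_0^\tau b_s(p_s(x),k)\bigl[\chi_s(y)e^{ik\cdot(y-x)}-\chi_s(y')e^{ik\cdot(y'-x)}-ik\cdot(y-y')\bigr]\,d\xi_s(x),\\
r(y)&=\int_0^\tau\chi_s(y)\bigl[b_s(p_s(y),k)-b_s(p_s(x),k)\bigr]\,d\xi_s(y).
\end{align*}
The square bracket in $r$ has modulus at most $C\ell R_s\eta_s$. Indeed, $\chi_s$ is $R_s$-Lipschitz and equals $1$ on $T$ when $R_s\delta(x)>7$.

Call the square root of the density of its quadratic variation the \emph{speed} of a martingale. By \eqref{eq:bracket} and Lemma~\ref{lem:diff}, the speeds of $r$, $r(y)$ and $h_s$ have $L^q$ norms at most
\[
C_q\ell\eta_s/a,\qquad C_q\ell/a^2,\qquad C_q,
\]
respectively. The Burkholder--Davis--Gundy and Kunita--Watanabe inequalities give
\[
\|r\|_q+\|r(y)\|_q\le C_q\ell L_T/a,\qquad|\E[h_Tr]|\le C\ell L_T/a.
\]
The symbol of $r(y)$ is even and that of $h_s(y)$ is odd, so $\E[h_\tau(y)r(y)]=0$. By \eqref{eq:two}, $\|h_\tau(y)-h_T\|_2\le C$. Thus $|\E[h_Tr(y)]|\le C\ell/a$ as well.

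The gradient of an affine function on $T$ is determined by its differences along two edges. We conclude that
\begin{equation}\label{eq:eps}
\|\varepsilon_T\|_q\le C_qL_T/a,\qquad|\E[h_T\cdot\varepsilon_T]|\le CL_T/a.
\end{equation}
The moment estimates apply to $\psi$ with an additional factor $a$. By \eqref{eq:hsplit},
\begin{equation}\label{eq:psi}
\bigl\|h+J(x_T)+\nabla^\perp\psi|_T-h_T\bigr\|_q\le C_qL_T.
\end{equation}

For a vertex $y$ of $T$, equations \eqref{eq:bracket} and \eqref{eq:cov} give
\[
\E[\xi(T)u(y)]=\int_T\int_0^\tau\chi_s(y)\,\E R_s^2\Av\bigl[b_s(p_s(y),k)e^{ik\cdot(y-x')}\bigr]\,ds\,dx'=\ell^2\,\frac{\tau+O(L_T)}a.
\]
Here we used $b_s>0$ and $|\chi_s(y)e^{ik\cdot(y-x')}-1|\le C\eta_s$. The mean of $u$ on $T$ is the mean of its vertex values. Moreover $\|u(y)\|_2\le C/a$, which controls the term containing $\nu_{\Delta'}$ in $\zeta$. Therefore
\begin{equation}\label{eq:pair}
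\E\langle\zeta,u\rangle=\frac\tau a+O\Bigl(\frac\lambda a\Bigr).
\end{equation}

\subsection{The flux}
Let $F(x)=\int G_\Delta(x,y)\zeta(y)\,dy$. This field is bounded and piecewise continuous, and $\int_\Delta F\cdot\nabla w=\langle\zeta,w\rangle$ for all Lipschitz $w$. We claim that
\begin{equation}\label{eq:FJ}
\|F(x)-J(x)\|_2\le C\lambda^{N-1}\log\Bigl(2+\frac1{\ell+\delta(x)}\Bigr)\qquad(x\in\Delta).
\end{equation}
For the contribution of $G_\Delta-G$, split at $|x-y|=\ell$. Use $\|\zeta(y)\|_2\le1/\ell$ inside, and the covariance bound outside.

It remains to compare $G*\zeta(x)$ with $J(x)$. Both are Wiener integrals against $\xi$, so we compare their kernels in $L^2(dy)$. The first kernel is supported on $\Delta'$, where it is the cellwise average of $G(x-\cdot)$ minus a bounded constant. Since $|DG(y)|\le C|y|^{-2}$, it is within $C$ of
\[
G(x-y)\mathbf 1_{\{|x-y|>\ell\}}\mathbf 1_{\Delta'}(y).
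\]
We have $B_{\delta(x)-2\ell}(x)\subset\Delta'\subset\overline B_\lambda(x)$. So this function differs from $G(x-y)\mathbf 1_{\{\ell<|x-y|<1\}}$ by at most the right side of \eqref{eq:FJ}. With $J_0$ the Bessel function, the Fourier transform of $G\mathbf 1_{\{\ell<|\cdot|<1\}}$ is
\[
\frac{ik}{|k|^2}\bigl(J_0(\ell|k|)-J_0(|k|)\bigr).
\]
It is within $C$ in $L^2$ of $ik|k|^{-2}\mathbf 1_{\{1<|k|<1/\ell\}}$, the symbol of $J$. This proves \eqref{eq:FJ}.

On each cell, let $\mathcal RF$ be the field of the form $b+cx$, with $b\in\R^2$ and $c\in\R$, that has the same flux as $F$ through each edge. This is the Raviart--Thomas interpolant. Its normal component is constant on each edge and continuous across it, and $-\Div\mathcal RF=\zeta$. On a cell it is a bounded linear function of the three edge averages of $F$, and it reproduces constants. Since $\|J(x)-J(x_T)\|_2\le C$ on $T$, the bound \eqref{eq:FJ} and Gaussianity give
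\begin{equation}\label{eq:RT}
\|\mathcal RF(x_T)-J(x_T)\|_q\le C_q\lambda^{N-1}L_T.
\end{equation}

Define, on $\Delta'$,
\[
H=h+z(x-x_\Delta)+\mathcal RF+\nabla^\perp\psi.
\]
It has the required form, with $z_T=\ell z-\ell\zeta|_T/2$. Property (b) follows from Lemma~\ref{lem:diff}, \eqref{eq:eps}, \eqref{eq:psi} and \eqref{eq:RT}.

For Lipschitz $w$ we have $\int\nabla^\perp\psi\cdot\nabla w=0$ and
\[
\langle\zeta,w\rangle-\int_{\Delta'}\mathcal RF\cdot\nabla w=\int_{\Delta\setminus\Delta'}F\cdot\nabla w+\int_{\partial\Delta'}w\,(F-\mathcal RF)\cdot\mathbf n,
\]
where $\mathbf n$ is the outer normal. On each edge of $\partial\Delta'$ we may subtract a constant from $w$. The length of $\partial\Delta'$ is at most $C\lambda$, and $\E|F(x)|\le a^C$. So the supremum of the right side over admissible $w$ has mean at most $\ell a^C$. The integral of the affine field over $\Delta\setminus\Delta'$ obeys the same bound. Together with Lemma~\ref{lem:coupling}, this proves (a).

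For $w=u$ the right side vanishes. Since $\E u=0$, we obtain $\bE[H_T\cdot\nabla u]=\E\langle\zeta,u\rangle$. Thus \eqref{eq:eps} and \eqref{eq:pair} bound the first and third terms in (d). The second is bounded using (b), (c) and the identity
\[
p_T\cdot e_T=H_T\cdot\nabla u-h_T\cdot p_T-h_T\cdot\varepsilon_T-e_T\cdot\varepsilon_T.
\]
This completes the proof of Proposition~\ref{prop:gauss}.\qed

\subsection{Restoring the gradient constraint}
The gradient of $u$ may leave $K$ on a few cells. Put $\theta=1-a^{-2}$.

\begin{lemma}\label{lem:trunc}
There is a $\xi$-measurable admissible function $\widetilde u$, zero off $\Delta'$, which equals $\theta u$ on all cells outside a family of expected total area $O(a^{-\infty})$.
\end{lemma}

\begin{proof}
Let $d=\dist(\nabla u,K)$, extended by zero. On a cell $T$ we have $d\le|\varepsilon_T|$, and $d=0$ unless $|\varepsilon_T|\ge1/\omega(p_T)$. Since $\Lambda^N\le a^{1/2}$, Proposition~\ref{prop:gauss}(b) gives $\E\int d^4=O(a^{-\infty})$.

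Let $\mathcal M$ be the centered maximal function of $d^4$. Put $\mathcal G=\{\mathcal M\le a^{-D}\}$, with $D$ chosen below. As $d$ is constant on grid triangles, the values of $\mathcal M$ within one cell are comparable. By the weak maximal inequality, the cells not contained in $\mathcal G$ have expected total area $O(a^{-\infty})$.

Let $K\subset B_R$ with $R=a^C$, and set $\eta=a^{-3}/R$. Choose $D$ so that $\eta^{-1/2}a^{-D/4}\le a^{-3}$. Take $x\in\mathcal G$ and $y\ne x$, and put $r=\eta|x-y|$. Every ball of radius $r$ centered on $[x,y]$ lies in $B_{2|x-y|}(x)$. Hence the $L^4$ average of $d$ over it is at most $Ca^{-3}$.

Let $u_r$ be the average of $u$ over balls of radius $r$. Integration along $[x,y]$ gives
\[
u_r(x)-u_r(y)\le\sigma(x-y)+Ca^{-3}|x-y|.
\]
Morrey's inequality gives $|u-u_r|\le CrR=Ca^{-3}|x-y|$ at both $x$ and $y$. Since $\sigma\ge r_0|\cdot|$, we get $\theta(u(x)-u(y))\le\sigma(x-y)$ for large $a$. The same argument bounds $\theta(u(y)-u(x))$ by $\sigma(y-x)$.

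So $\theta u$ is admissible on $\mathcal G\cup(\R^2\setminus\Delta')$. Take $\widetilde u(x)=\inf_y\{\theta u(y)+\sigma(x-y)\}$, with $y$ ranging over this set.
\end{proof}

\section{Iteration of the cell problems}\label{sec:iter}
We now turn the construction into a recursion. In the statements of this section, $\phi$ is the original profile.

\subsection{One step}
\begin{proposition}\label{prop:step}
There is $C_0$ with the following property. Let $m$ be large, and let $\st=(\Delta,p,z)$ be regular with $\phi(p)\ge a^{-36}$. For each sign there is a sub-probability measure $\pi$ on states $\st'$ regular at level $m'$, with slope $p'$ and size $\Lambda'$, such that
\begin{equation}\label{eq:step}
\cE_m^\pm(\st)\le\int\cE_{m'}^\pm(\st')\,d\pi+C_0\Lambda^{2N}\frac{\phi(p)}a
\end{equation}
and
\begin{equation}\label{eq:moments}
\begin{aligned}
\frac a{a'}\int\phi(p')\,d\pi&\le(1+C_0a^{-1/2})\phi(p),\\
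\frac a{a'}\int\phi(p')^\gamma\,d\pi&\le(1+C_0a^{-1/2})\phi(p)^\gamma+C_0\phi(p),\\
\frac a{a'}\int\Lambda'^{2N}\phi(p')\,d\pi&\le C_0\phi(p).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Normalize at $p$ and use Section~\ref{sec:gauss}. Fix a small $\eta>0$. Call a cell $T$ \emph{good} if $\widetilde u=\theta u$ on $T$ and
\[
\rho(0,p_T)\le\eta\log a,\qquad|z_T|\le a^\eta,\qquad|e_T|+a|\varepsilon_T|\le a^{3/4}.
\]
By Proposition~\ref{prop:gauss}(b) and Lemma~\ref{lem:trunc}, $\bE[\mathbf 1_{\text{not good}}]=O(a^{-\infty})$. So inserting or removing $\mathbf 1_{\rm good}$ costs $O(a^{-\infty})$ for any variable whose second moment is at most $a^C$.

Put $\st'=(T/\ell,p',z_T)$, where
\[
p'=P_{a'}(H_T)\ \text{ for the sign }+,\qquad p'=\theta\nabla u|_T\ \text{ for the sign }-.
\]
Let $\pi$ be the image of $\bE[\mathbf 1_{\rm good}\,\cdot\,]$ under $\st'$.

If $\eta$ is small, then on good cells $p'\in K$ and, by \eqref{eq:taylor} for the sign $+$,
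\[
\rho(p',p_T)\le\omega(p_T)\bigl(|e_T|/a+|\varepsilon_T|+a^{-2}\bigr)\le1,\qquad\Lambda'\le\omega(p_T)+|z_T|.
\]
Also $\phi(p')\ge1/a$ in normalized coordinates. Hence $\st'$ is regular at level $m'$. The bound for $\rho(p',p_T)$ has $L^q$ norm at most $C_qa^{-1/2}$, and $\log\phi$ is Lipschitz for $\rho$. So \eqref{eq:moments} follows from Proposition~\ref{prop:gauss}(b), (c) and (e).

\emph{The upper bound.} In Proposition~\ref{prop:gauss}(a), maximize separately on each cell and rescale it by $1/\ell$. Since $Z^T$ is independent of $\xi$,
\[
\cN_m(\st)\le\bE[\cN_{m'}(\st')]+O(a^{-\infty}).
\]
By \eqref{eq:AKT}, $\cN_{m'}(\st')\le a^C(1+|H_T|+|z_T|)$, so we may restrict to good cells. There \eqref{eq:taylor} gives
\[
v_{a'}(H_T)\le h_T\cdot p_T+a'\phi(p_T)+p_T\cdot e_T+\omega(p_T)|e_T|^2/a.
\]
By Proposition~\ref{prop:gauss}(b)--(d),
\[
\bE[\mathbf 1_{\rm good}v_{a'}(H_T)]\le\frac{\tau+a'^2}a+\frac{C\Lambda^{2N}}a.
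\]
The first term equals $a=v_a(h)$. This proves \eqref{eq:step} for the sign $+$.

\emph{The lower bound.} On each good cell, add to $\widetilde u$ the rescaled optimizer of the problem $\cD_{m'}(\st')$. The result is admissible and vanishes on $\partial\Delta$. The constant part of $H$ does not pair with the added functions, and $\E\langle Z^T,\widetilde u\rangle=0$. Proposition~\ref{prop:gauss}(a) therefore gives
\[
\cD_m(\st)\ge\E\int H\cdot\nabla\widetilde u+\bE[\mathbf 1_{\rm good}\cD_{m'}(\st')]-O(a^{-\infty}).
\]
By Lemma~\ref{lem:trunc} and Proposition~\ref{prop:gauss}(d), the first term is at least $(\tau-C\Lambda^{2N})/a$. On good cells $p'-p_T=\varepsilon_T-a^{-2}\nabla u$, and Taylor's formula gives
\[
a'\phi(p')\ge a'\phi(p_T)-h_T\cdot(p'-p_T)-a\,\omega(p_T)|p'-p_T|^2.
\]
Proposition~\ref{prop:gauss}(b)--(d) now yields $\bE[\mathbf 1_{\rm good}a'\phi(p')]\ge(a'^2-C\Lambda^{2N})/a$. Since $\tau+a'^2=a^2$, this proves \eqref{eq:step} for the sign $-$.
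\end{proof}

\subsection{Slopes very close to the boundary}
\begin{lemma}\label{lem:direct}
If $m$ is large and $\st$ is regular with $\phi(p)\le a^{-36}$, then $\cE_m^\pm(\st)\le Ca^5\phi(p)\le C\phi(p)^\gamma/a$.
\end{lemma}

\begin{proof}
Since $\cD_m\ge0$, only the sign $+$ needs proof. We work in the original coordinates. The idea is to smooth each atom by a displacement nearly parallel to $h$, which costs very little.

Let $p^*=P_{a^2}(h)$. Then $D\phi(p^*)=D\phi(p)/a$, so $\phi(p^*)\asymp a^3\phi(p)$ by Lemma~\ref{lem:profile}(a). The diameter of $\Delta$ and the norms of $U_p^{\pm1}$ and $U_{p^*}^{\pm1}$ are at most $a^C$.

Put $\bar y=-D\phi(p^*)$, and let $Y$ be uniform on the ellipse $\{|y-\bar y|_{p^*}\le c\}$. Its density $\varrho$ is at most $C$. Since $\Gamma$ is bounded, $|Y|_{p^*}\le C$. By \eqref{eq:star} with $A=1$,
\begin{equation}\label{eq:Y}
\E\sigma(Y)\le p^*\cdot\bar y+C\phi(p^*).
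\end{equation}

Let $r_1=m^{-1/2}$ and $r_2=a^{-D}$, with $D$ chosen at the end. Let $\Delta^\circ=\{\delta>r_2\sup|Y|\}$, so that $|\Delta\setminus\Delta^\circ|\le a^Cr_2$. Let $Z^\circ$ be the restriction of $Z_m$ to $\Delta^\circ$. We may restrict to admissible $w$ with $\int_\Delta w=0$. Applying \eqref{eq:AKT} to the points outside $\Delta^\circ$, we see that replacing $Z_m$ by $Z^\circ$ changes $\cN_m$ by at most $a^C\sqrt{r_2}$.

For $y\in\Delta^\circ$ and $r\le r_2$ put $w_r(y)=\E w(y-rY)$. We split $w$ into three parts.

First, $w-w_{r_1}\le r_1\E\sigma(Y)$. We use this bound at the atoms of $Z^\circ$. For its continuous part we use
\[
(w-w_{r_1})(y)=\int_0^{r_1}\E[Y\cdot\nabla w(y-rY)]\,dr.
\]
This gives
\[
\langle Z^\circ,w-w_{r_1}\rangle\le\E\sigma(Y)-\bar y\cdot\int_\Delta\nabla w+a^Cr_2.
\]

Second, $\langle Z^\circ,w_{r_1}-w_{r_2}\rangle=\int_\Delta E_1\cdot\nabla w$, where
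\[
E_1(x)=\langle Z^\circ,\Xi(\cdot-x)\rangle,\qquad\Xi(y)=y\int_{r_1}^{r_2}\varrho(y/r)\,\frac{dr}{r^3}.
\]
The kernel is supported in $\{|y|_{p^*}\le Cr_2\}$ and satisfies $|\Xi(y)|_{p^*}\le C/(|y|_{p^*}+r_1)$. Rosenthal's inequality gives $\||E_1(x)|_{p^*}\|_q\le C_qa$.

Third, apply Lemma~\ref{lem:kernel} to $U_p\Delta$ and transport the kernel back to $\Delta$. It then satisfies $|G_\Delta(x,y)|_p\le C\Lambda^N/|x-y|_p$. We have $\langle Z^\circ,w_{r_2}\rangle=\int_\Delta E_2\cdot\nabla w$, where
\[
E_2(x)=\bigl\langle Z^\circ,\E G_\Delta(x,\cdot-r_2Y)\bigr\rangle.
\]
Split $|\cdot|_p^{-1}$ at radius $r_2$, and use Young's inequality and the bound $Cr_2^{-2}$ for the density of $r_2Y$. Measured in $|\cdot|_p$, the last kernel has $L^2$ norm at most $C_D\Lambda^N\sqrt{\log a}$ and supremum at most $C\Lambda^N/r_2$. Hence $\||E_2(x)|_p\|_q\le C_{q,D}\sqrt{a\log a}$.

Add the three parts and use the subadditivity of $\sigma$:
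\[
\cN_m(\st)\le\E\sigma(Y)+\frac12\E\int_\Delta\sigma(h-2\bar y+2E_1)+\frac12\E\int_\Delta\sigma\bigl(h+2z(x-x_\Delta)+2E_2\bigr)+a^C\sqrt{r_2}.
\]
Apply \eqref{eq:star} with $A=a^2$ to the first integral and with $A=a$ to the second. By the moment bounds, the indicator terms contribute $O(a^{-\infty})$. The fields $E_1,E_2$ are centered, and $x-x_\Delta$ has integral zero. With \eqref{eq:Y} we obtain
\[
\cN_m(\st)\le\tfrac12(p+p^*)\cdot h+Ca^2\phi(p^*)+Ca\phi(p)+a^{C-D/2}+O(a^{-\infty}).
\]
The first term is at most $\sigma(h)\le v_a(h)$. Since $\phi(p)\ge a^{-72}$, a large fixed $D$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cell}}
We show by induction on $m$ that every regular state satisfies
\begin{equation}\label{eq:ind}
a_m\cE_m^\pm(\st)\le\alpha_m\phi(p)+\beta_m\phi(p)^\gamma+C_0\Lambda^{2N}\phi(p).
\end{equation}
Fix a large $m_0$. For $m\le m_0$, regular states have $p$ in a compact subset of $K$ and have bounded $\diam\Delta$ and $z$. So \eqref{eq:ind} holds with $\alpha_m=\beta_m$ equal to a constant, which we take larger than the constant of Lemma~\ref{lem:direct}.

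For $m>m_0$ put
\[
\beta_m=(1+C_0a_m^{-1/2})\beta_{m'},\qquad\alpha_m=(1+C_0a_m^{-1/2})\alpha_{m'}+C_0\beta_{m'}+C_0^2.
\]
If $\phi(p)\le a_m^{-36}$, then \eqref{eq:ind} follows from Lemma~\ref{lem:direct}. Otherwise, insert \eqref{eq:ind} for $m'$ into \eqref{eq:step} and use \eqref{eq:moments}.

Along the sequence $m,m',m'',\ldots$ the numbers $a$ decrease geometrically. Thus there are $O(\log\log m)$ steps, and the product of the factors $1+C_0a^{-1/2}$ is bounded. It follows that $\beta_m\le C$ and $\alpha_m\le C\log\log m$. Since $\phi$ is bounded, the proposition follows.\qed

\section{The uniform law: mean, almost-sure rate, and sharpness}\label{sec:square}
We prove Theorem~\ref{thm:rate}. Write $W_n=W_1(\mu_n,\mu)$ and $a=a_n$, so that $a\phi(0)=c_\sigma\sqrt{\log n}$. Proposition~\ref{prop:cell} concerns expectations. Averaging over a polylogarithmic number of independent cells turns it into a bound with high probability.

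\subsection{A deviation estimate}
\begin{proposition}\label{prop:dev}
For large $n$, we have $|\sqrt n\,W_n-a\phi(0)|\le C\log\log n/a$ outside an event of probability at most $C(\log n)^{-9}$.
\end{proposition}

\begin{proof}
Cut $Q$ along a diagonal. Then subdivide $j$ times by joining midpoints, with $j$ chosen so that the cell area $\ell^2=4^{-j}/2$ is comparable to $(\log n)^{-10}$. Discarding fewer than $\ell^{-2}$ points changes $nW_n$ by $O(\ell^{-2})$. So we may assume that $m'=n\ell^2$ is an integer. With $a'=a_{m'}$ we have $0\le a-a'\le C\log\log n/a$.

Apply Lemma~\ref{lem:coupling} with $\Delta=\Delta'=Q$. By Markov's inequality, its error is at most $1/a$ outside an event of probability $n^{-c}$.

Moving one point changes a rescaled cell supremum by at most $C/\sqrt{m'}$, so that supremum has variance at most $C$. Given $\xi$, the cells are independent. By Chebyshev's inequality, the average of the cell suprema is within $1/a$ of its conditional mean, outside an event of probability $C\ell^2a^2\le C(\log n)^{-9}$.

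\emph{The lower bound.} Fix a deterministic $p$ near $0$. Let $u$ be the sum of the rescaled optimizers of the problems $\cD_{m'}(T/\ell,p,0)$. Then $p\cdot x+u$ is admissible. The function $u$ is independent of $\xi$ and $|u|\le C\ell$, so $\E\langle\zeta,u\rangle^2\le C\ell^2$. Proposition~\ref{prop:cell} gives, with the required probability,
\begin{equation}\label{eq:lowerp}
\sqrt n\,W_n\ge\langle Z_n,p\cdot x\rangle+a\phi(p)-C\log\log n/a.
\end{equation}
Here we take $p=0$.

\emph{The upper bound.} Write $\zeta=\sum_{i=0}^j\zeta_i$, where the $\zeta_i$ are the martingale differences along the nested triangulations. They are independent and Gaussian, and $\|\zeta_i(x)\|_2\le C2^i$.

The function $\zeta_i$ has integral zero on each parent cell, the parent at level $0$ being $Q$. Route its mass across the edges interior to the parent. This gives a Raviart--Thomas field $H_i$ with $-\Div H_i=\zeta_i$ and no flux out of the parent. On the parent, $|H_i|\le C2^{-i}\max|\zeta_i|$.

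The sum $H=\sum_iH_i$ satisfies $\int_QH\cdot\nabla w=\langle\zeta,w\rangle$ for all Lipschitz $w$. On each cell it equals $H_T+z_T(x-x_T)/\ell$, with $z_T=-\ell\zeta|_T/2$. We have $\E|H(x)|^2\le Cj$, and $\|H\|_{L^2(Q)}$ is a $C$-Lipschitz function of the independent standard Gaussians $\xi(T)/\ell$. Use Gaussian concentration, a union bound and Chebyshev's inequality, in that order. Outside an event of probability $C(\log n)^{-10}$,
\[
\|H\|_{L^2(Q)}^2\le C\log\log n,\qquad\max_T(|H_T|+|z_T|)\le C\log\log n,\qquad\ell^2\sum_T|z_T|^{2N}\le C.
\]

On this event every state $\st_T=(T/\ell,P_{a'}(H_T),z_T)$ is regular. By symmetry $D\phi(0)=0$, so \eqref{eq:taylor} gives $v_{a'}(H_T)\le a'\phi(0)+C|H_T|^2/a$. Proposition~\ref{prop:cell} then yields
\[
\ell^2\sum_T\cN_{m'}(\st_T)\le a\phi(0)+C\log\log n/a.
\]
Up to the coupling error, $\sqrt n\,W_n$ is at most the average of the corresponding cell suprema.
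\end{proof}

By \eqref{eq:AKT} and bounded differences, $\|\sqrt n\,W_n\|_4\le Ca$. Proposition~\ref{prop:dev} and the Cauchy--Schwarz inequality give \eqref{eq:L2}.

\subsection{All sample sizes}
Put $n_i=\lfloor\exp(i^{1/4})\rfloor$. The numbers $(\log n_i)^{-9}$ are summable. So almost surely the bound of Proposition~\ref{prop:dev} holds at $n=n_i$ for all large $i$.

The gap $d_i=n_{i+1}-n_i$ is at most $Cn_i/(\log n_i)^3$. The process
\[
V_r=\Bigl\|\sum_{n_i<l\le n_i+r}(\delta_{X_l}-\mu)\Bigr\|_*,\qquad0\le r\le d_i,
\]
is a submartingale, and \eqref{eq:AKT} gives $\E V_{d_i}\le C\sqrt{n_i}/\log n_i$. Doob's inequality and the bounded-differences bound for exponential moments give
\[
\mathbb P\Bigl(\max_rV_r>\E V_{d_i}+\sqrt{n_i/\log n_i}\Bigr)\le e^{-c(\log n_i)^2},
\]
which is summable. Hence, almost surely for large $i$, $nW_n$ varies by at most $C\sqrt{n_i/\log n_i}$ on $[n_i,n_{i+1}]$. The same is true of $\sqrt{n\log n}$. This proves \eqref{eq:as}.

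\subsection{Sharpness}
An area-preserving linear map reduces the last assertion of Theorem~\ref{thm:rate} to the Euclidean norm on $[0,M]\times[0,1/M]$, with the same constant $c_\sigma$. For large $n$, the grid of Proposition~\ref{prop:dev} tiles this rectangle. The proof of \eqref{eq:lowerp} applies for $n\ge n_0(M)$, and its constant $C$ does not depend on $M$, because the cells are the same.

Take $n=2^i$ and $p=(\eta M\sqrt{\log\log n}/a,\,0)$, with $\eta$ a small absolute constant. By Borel--Cantelli, \eqref{eq:lowerp} holds almost surely for all large $i$.

The first coordinate of $X_1$ has variance $M^2/12$. The law of the iterated logarithm holds with its usual constant along $n=2^i$~\cite{Gut}. Thus $\langle Z_n,x_1\rangle\ge\frac M3\sqrt{\log\log n}$ for infinitely many $i$. Since $\phi(p)\ge\phi(0)-C|p|^2$, for these $i$ we have
\[
\sqrt n\,W_n-a\phi(0)\ge\Bigl(\frac{\eta M^2}3-C\eta^2M^2-C\Bigr)\frac{\log\log n}a.
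\]
The coefficient is positive when $\eta$ is small and $M$ is large. This completes the proof of Theorem~\ref{thm:rate}.\qed

\section{Arbitrary laws and arbitrary norms}\label{sec:laws}
We prove Theorem~\ref{thm:laws}. Let $\cU$ be the class of admissible functions with $|w|\le1$ in the case of $d_{BL}$, and with $w(0)=0$ in the case of $W_1$. Write $\|\cdot\|_\cU$ for the supremum of pairings over $\cU$, and put $B(x)=\|\delta_x\|_\cU$. Under the hypothesis of (b) or (c), respectively, $\E B(X_1)^2<\infty$.

\subsection{Convergence of the mean}
For a finite measure $\nu$, let $\eta$ be a Poisson process of intensity $n\nu$, and put
\[
\Phi_n(\nu)=\frac{\E\|\eta-n\nu\|_\cU}{\sqrt{n\log n}}.
\]
A Poisson number of mean $n$ differs from $n$ by at most $\sqrt n$ on average. So if $\E B(X_1)<\infty$, then $\Phi_n(\mu)$ differs by $o(1)$ from the normalized expected distance.

Superposition and Jensen's inequality show that $\Phi_n$ is monotone and subadditive. In particular,
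\begin{equation}\label{eq:stab}
|\Phi_n(\nu)-\Phi_n(\nu')|\le\Phi_n(|\nu-\nu'|).
\end{equation}
If $\nu$ has mass at most $3$ and is carried by $A$, conditioning on the number of points in \eqref{eq:AKT} gives
\begin{equation}\label{eq:local}
\Phi_n(\nu)\le C\Bigl(\diam A+\frac{\sup_AB}{\sqrt{\log n}}\Bigr)\nu(A)^{1/2}.
\end{equation}

Suppose also that $\nu$ has compact support, and let $f_\nu$ be the density of its absolutely continuous part. Sum \eqref{eq:local} over the dyadic squares $S$ of one generation. This gives $\limsup_n\Phi_n(\nu)\le C\sum_S|S|(\nu(S)/|S|)^{1/2}$. As the squares shrink, the step functions $(\nu(S)/|S|)^{1/2}$ converge almost everywhere to $\sqrt{f_\nu}$. They are bounded in $L^2$ and supported in a fixed bounded set. Hence
\begin{equation}\label{eq:upper}
\limsup_n\Phi_n(\nu)\le C\int\sqrt{f_\nu}.
\end{equation}

Now let $\nu$ have constant density $f_S$ on each of finitely many small dyadic squares $S$, and vanish elsewhere. We claim that
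\begin{equation}\label{eq:limit}
\Phi_n(\nu)\to c_\sigma\int\sqrt{f_\nu}.
\end{equation}
Assume first that $\sigma$ is smooth. Centering by the actual number of points in each square or half-square costs $O(\sqrt n)$. By \eqref{eq:L2} and scaling, the square $S$ contributes at most $c_\sigma|S|\sqrt{f_S}+o(1)$. This gives the upper bound.

For the lower bound, cut each square into two triangles. On each use the rescaled optimizer of $\cD_m$ with $p=0$ and $z=0$, where $m$ is its number of points. The sum of these functions belongs to $\cU$, and Proposition~\ref{prop:cell} gives the same value. For a general norm, choose smooth $\sigma'$ with $(1-\varepsilon)\sigma'\le\sigma\le\sigma'$ and let $\varepsilon\to0$. This proves \eqref{eq:limit}.

By \eqref{eq:stab}, \eqref{eq:upper} and approximation of $f_\nu$ in $L^1$, the limit \eqref{eq:limit} extends to every compactly supported $\nu$ of mass at most one. Apply \eqref{eq:local} on the unit squares in case (b), and on the dyadic annuli in case (c). The contribution of $\mu$ outside a large compact set is then bounded, uniformly in $n$, by $C$ times a tail of the given series. So $\Phi_n(\mu)\to I<\infty$.

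\subsection{Almost-sure convergence}
Put $S_n=\|\sum_{i\le n}(\delta_{X_i}-\mu)\|_\cU$. We use only that $\E B(X_1)^2<\infty$ and $\E S_n/\sqrt{n\log n}\to I<\infty$.

Fix $b\in(1,2)$, and put $n_j=\lfloor b^j\rfloor$ and $\bar n=n_{j+1}$. For $i\le\bar n$ let $Y_i$ be the centered version of $\mathbf 1_{\{B(X_i)\le\sqrt{\bar n}\}}\delta_{X_i}$. We have
\[
\sum_j\bar n\,\mathbb P\bigl(B(X_1)>\sqrt{\bar n}\bigr)<\infty,\qquad\bar n\,\E\bigl[B(X_1);B(X_1)>\sqrt{\bar n}\bigr]=O(\sqrt{\bar n}).
\]
So truncation changes the norms of all partial sums by $O(\sqrt{\bar n})$, in expectation and, almost surely, for large $j$.

Let $V$ be the norm of the sum of the $Y_i$ over a fixed set of indices. The increments of its Doob martingale are bounded by $\|Y_i\|_\cU+\E\|Y_i\|_\cU$. The Burkholder--Rosenthal inequality gives $\E|V-\E V|^4=O(\bar n^2)$. A deviation of $\varepsilon\sqrt{\bar n\log\bar n}$ therefore has probability $O(j^{-2})$.

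Applied to the indices $i\le n_j$, this shows that $S_{n_j}/\sqrt{n_j\log n_j}\to I$ almost surely. Applied to $n_j<i\le n_{j+1}$, together with Doob's inequality for the submartingale of partial-sum norms, it gives
\[
\limsup_j\max_{n_j\le n\le n_{j+1}}\frac{|S_n-S_{n_j}|}{\sqrt{n_j\log n_j}}\le I\sqrt{b-1}\qquad\text{almost surely}.
\]
Let $b\downarrow1$ along a sequence. This completes (b) and (c).

\subsection{The lower bound and the tail conditions}
For (a), restrict the bounded-Lipschitz class to functions that vanish off $[-R,R]^2$, with $R$ an integer. The two preceding arguments apply with no tail condition and give the limit $c_\sigma\int_{[-R,R]^2}\sqrt f$. Then let $R\to\infty$.

For (d), spread the mass of each square or annulus uniformly over it. Since the series diverges, the square root of the resulting density has infinite integral. We can therefore choose disjoint finite unions of squares or annuli, carrying restrictions $\nu_j$ with $\int\sqrt{f_{\nu_j}}\ge j$. By \eqref{eq:limit}, there are $n_j\ge j$ with $\Phi_{n_j}(\nu_j)\ge c_\sigma j/2$.

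Move the mass of $\nu_j$ to finitely many points, each part within its own square or annulus. If the displacements are small enough, the new measure $\nu_j'$ satisfies $\Phi_{n_j}(\nu_j')\ge c_\sigma j/3$. Place all remaining mass on atoms in its own square or annulus, or in the unit disc. The resulting law $\mu'$ is purely atomic, and $\Phi_{n_j}(\mu')\to\infty$ by monotonicity. In the case of $W_1$, if $\mu'$ has no first moment, the distance is itself infinite. This proves (d).\qed

\section{Foundational details: the kernel and the coupling}\label{sec:details}
\subsection{Proof of Lemma~\ref{lem:kernel}}
Place the centroid at the origin, so that $B_{c/\lambda}\subset\Delta\subset B_\lambda$. Let $|x|_\Delta$ be the gauge of $\Delta$, and put $\iota(x)=x/|x|_\Delta^2$. This involution exchanges $\Delta\setminus\{0\}$ with the exterior and fixes $\partial\Delta$. It satisfies $|D\iota(x)|\le C\lambda^C|x|^{-2}$. All constants in this proof are absolute.

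Extend $w$ by $w\circ\iota$ outside $\Delta$. The extension is Lipschitz and tends to $w(0)$ at infinity. Integration along rays from $y$ gives
\[
w(y)-w(0)=\int_{\R^2}G(x-y)\cdot\nabla w(x)\,dx.
\]
Subtract the average over $y\in\Delta$, and change variables in the exterior. The required identity holds with
\[
G_\Delta(x,y)=\overline G(x,y)+|\det D\iota(x)|\,D\iota(x)^{-1}\overline G(\iota x,y),\qquad\overline G(x,y)=G(x-y)-\int_\Delta G(x-y')\,dy'.
\]
The last integral is bounded, and $|x-y|+\delta(x)\le2\lambda$. So it remains to estimate the second term of $G_\Delta$, whose modulus is at most $|D\iota(x)|\,|\overline G(\iota x,y)|$.

If $|x|_\Delta\le\frac12$, cancellation gives $|\overline G(\iota x,y)|\le C\lambda^C|x|^2$, so the term is at most $C\lambda^C$. If $|x|_\Delta>\frac12$, each of $\delta(x)$, $|\iota x-x|$ and $\dist(\iota x,\Delta)$ is comparable to $1-|x|_\Delta$ up to a power of $\lambda$. Hence $|x-y|+\delta(x)\le C\lambda^C|\iota x-y|$, and the bound follows.\qed

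\subsection{Proof of Lemma~\ref{lem:coupling}}
We list errors before division by $\sqrt m$. Replace the $m$ points by a Poisson number $P$ of points with mean $m$, and center by $P\nu_\Delta$. By \eqref{eq:AKT}, this costs at most $C\lambda m^{1/4}\sqrt{\log m}$.

Let $\eta$ be the resulting Poisson process. Put $S=\Delta\setminus\Delta'$ and $P_A=\eta(A)$. Then
\begin{align*}
\eta-P\nu_\Delta={}&\sum_T(\eta|_T-P_T\nu_T)+\sum_T(P_T-m')(\nu_T-\nu_{\Delta'})\\
&+(\eta|_S-P_S\nu_S)+(P_S-|S|P)(\nu_S-\nu_{\Delta'}).
\end{align*}
The second line is absent if $|S|=0$. In general its expected norm is at most $C\lambda\sqrt{m|S|\log m}$.

Construct $P_T$ from the standard Gaussian $\xi(T)/\ell$ by the quantile coupling. The $L^1$ form of the Berry--Esseen theorem gives $\E|P_T-m'-\sqrt m\,\xi(T)|\le C$. So replacing the second sum by $\sqrt m\,\zeta$ costs at most $C\lambda\ell^{-2}\le C\lambda m^{1/4}$.

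Realize $\eta|_T$ as the first $P_T$ terms of a sequence of uniform points in $T$. Take these sequences independent of each other and of $\xi$, and form $Z^T$ from the first $m'$ terms. By \eqref{eq:AKT}, replacing the first sum by $\sqrt{m'}\sum_TZ^T$ costs at most
\[
C\ell^{-2}\cdot\ell\,m'^{1/4}\sqrt{\log m}=C\sqrt m\,m'^{-1/4}\sqrt{\log m}.
\]
Divide the four errors by $\sqrt m$ and use $m'\ge m^{3/4}$.\qed

\end{document}
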